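\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\underline{m}}
\newcommand{\uu}{\underline{u}}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Critical mass for a general motility]{Critical mass for the planar Keller--Segel system with a general density-suppressed motility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $u_t=\Delta(\gamma(v)u)$, $v_t=\Delta v-v+u$ in a bounded planar domain with Neumann boundary conditions. Unbounded solutions have been known only for the exponential motility, for which the system has a Lyapunov functional. We show that for a general nonincreasing motility the critical mass is determined by $\chi=\lim_{s\to\infty}(-\gamma'(s)/\gamma(s))$. If $0<\chi<\infty$, the critical mass is $4\pi/\chi$ in every smooth domain. Moreover, unless the mass is a multiple of $4\pi/\chi$, each solution either enters a fixed bounded set or tends to infinity at least like a power of time. If $\chi=\infty$, as for $\gamma(v)=e^{-v^2}$, then under a mild growth condition the critical mass in a disk is zero: every positive mass can collapse to a single Dirac measure.
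\end{abstract}

\subjclass[2020]{35B40, 35B44, 35K59, 35Q92, 92C17}
\keywords{Signal-dependent motility, local sensing, critical mass, infinite-time blowup}
\maketitle

\section{Introduction}

In their work on the microscopic origin of chemotactic fluxes, Keller and Segel \cite{KS} arrived at the system
\begin{equation}\label{KS}
\begin{cases}
u_t=\nabla\cdot\big(\gamma(v)\nabla u-(\alpha-1)\gamma'(v)u\nabla v\big),\\
v_t=\Delta v-v+u,
\end{cases}
\end{equation}
for a cell density $u$ and a signal $v$. The motility $\gamma(v)$ is the diffusion rate of the cells, and $\alpha\ge0$ measures the distance between their receptors. For $\alpha=0$ (local sensing) and $\gamma'\le0$, one obtains the density-suppressed motility mechanism behind the bacterial stripes of \cite{Fu,Liu}. The corresponding initial-boundary value problem is
\begin{equation}\label{P}
\begin{cases}
u_t=\Delta(\gamma(v)u),&x\in\Omega,\ t>0,\\
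v_t=\Delta v-v+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\ v(x,0)=v_0(x),&x\in\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^2$ is a bounded domain with smooth boundary, and
\begin{equation}\label{data}
0\le u_0,v_0\in W^{1,\infty}(\Omega),\qquad M:=\io u_0\,dx>0.
\end{equation}

The point of reference is the minimal Keller--Segel model, whose first equation reads $u_t=\Delta u-\chi\nabla\cdot(u\nabla v)$. Its solutions are bounded if $M<4\pi/\chi$ \cite{NSY}. Unbounded solutions exist for each larger mass that is not a multiple of $4\pi/\chi$ \cite{HW}. Both facts come from the Lyapunov functional
\begin{equation}\label{free}
\io u\ln u\,dx-\chi\io uv\,dx+\frac\chi2\io(|\nabla v|^2+v^2)\,dx.
\end{equation}

For \eqref{P}, boundedness was first obtained for motilities with a positive lower bound \cite{TW} and for certain algebraically decaying ones \cite{YK,AY}. Jin and Wang \cite{JW} and Fujie and Jiang \cite{FJ1,FJ2} then found that for $\gamma(v)=e^{-\chi v}$ the functional \eqref{free} decreases along solutions, and that a critical mass phenomenon occurs, with threshold $4\pi/\chi$ in a general domain. The blowup takes infinite time \cite{FJ2,BLT}. In fact, solutions are global for every nonincreasing motility tending to zero \cite{FJ2}. They are bounded, whatever the mass, if $\gamma$ decays more slowly than every exponential \cite{FJ3,JLZ}. For blowup in higher dimensions, concentration in a disk, and indirect signal production, see \cite{FS}, \cite{Soga} and \cite{SJ}, respectively.

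Jin and Wang suggested that the decay rate of $\gamma$ governs the dynamics. On the side of blowup this has remained a heuristic. All the blowup results just quoted assume that $\gamma$ is exactly exponential, because they rest on \eqref{free} or a variant of it. To our knowledge, no unbounded solution of \eqref{P} has been exhibited in the literature for any other motility, not even for $e^{-v}/(1+v)$ or $e^{-v^2}$. The purpose of this paper is to determine the critical mass without this structure. We assume
\begin{equation}\label{H}
\gamma\in C^3([0,\infty)),\qquad\gamma>0,\qquad\gamma'\le0,\qquad\text{and put}\quad\beta(s):=-\frac{\gamma'(s)}{\gamma(s)}.
\end{equation}
Our first theorem concerns motilities for which $\beta$ has a limit, the class considered in \cite{JKW}.

\begin{theorem}\label{T1}
Assume \eqref{H} and $\lim_{s\to\infty}\beta(s)=\chi\in(0,\infty)$. Let $M>0$ satisfy $M\notin\frac{4\pi}{\chi}\N$. There are $C_*,\vartheta>0$, depending only on $\Omega$, $\gamma$ and $M$, such that every solution of \eqref{P}--\eqref{data} has exactly one of the following properties:
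\begin{itemize}
\item[(A)] $\displaystyle\limsup_{t\to\infty}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}\big)\le C_*$;
\item[(B)] $\|u(\cdot,t)\|_{L^\infty}\ge t^\vartheta$ and $\|v(\cdot,t)\|_{L^\infty}\ge\vartheta\ln t$ for all large $t$.
\end{itemize}
Moreover, the following hold.

(i) If $M<4\pi/\chi$, then every solution satisfies {\rm(A)}.

(ii) If $M>4\pi/\chi$, then {\rm(B)} holds for a nonempty set of initial data which is open, in the $L^\infty\times L^\infty$ topology, among the data of mass $M$.
\end{theorem}

The second theorem does not require $\beta$ to converge or to be bounded.

\begin{theorem}\label{T2}
Let $\Omega$ be a disk centered at the origin, and let $M>0$. Assume \eqref{H} and
\begin{equation}\label{H2}
\liminf_{s\to\infty}\beta(s)>\frac{8\pi}{M},\qquad\lim_{s\to\infty}\frac{\ln(1+\beta(s))}{s}=0.
\end{equation}
Then there is $r_0>0$ with the following property. If the data \eqref{data} are radial, $u_0$ vanishes for $|x|\ge r_0$, and $\|v_0-(I-\Delta)^{-1}u_0\|_{W^{1,\infty}}\le1$, then
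\[
u(\cdot,t)\weak M\delta_0\quad\text{as measures,}\qquad v(0,t)\to\infty\qquad\text{as }t\to\infty.
\]
In particular, if $\beta(s)\to\infty$ and $\ln\beta(s)=o(s)$, this happens for every $M>0$.
\end{theorem}

Let $m_*$ be the infimum of the masses of unbounded solutions. Together with the known case $\chi=0$ \cite{FJ3,JLZ}, the two theorems give
\[
m_*=\frac{4\pi}{\chi},\qquad\chi=\lim_{s\to\infty}\beta(s)\in[0,\infty].
\]
This holds in every domain if $\chi<\infty$, and in disks if $\chi=\infty$ and $\ln\beta(s)=o(s)$. For example, if $\gamma(v)=\exp(-(1+v)^p)$, then in a disk $m_*$ equals $\infty$, $4\pi$ or $0$ according as $0<p<1$, $p=1$ or $p>1$. Theorem \ref{T1} also covers sigmoidal motilities such as $1/(1+e^{\chi(v-1)})$, and motilities such as $\exp(-\chi v-\sqrt{1+v})$, which are not comparable to any exponential. The constant $8\pi$ in \eqref{H2} is optimal, since for $\gamma(v)=e^{-\chi v}$ radial solutions with $M<8\pi/\chi$ are bounded \cite{FJ2}. The exceptional masses in Theorem \ref{T1} are those of \cite{HW,JW}. We do not treat these masses in a general domain, nor the case $\chi=\infty$ without radial symmetry.

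The main new contributions are the dichotomy, part (ii), and Theorem \ref{T2}. Boundedness below a mass threshold, for motilities bounded below by an exponential, is also studied in \cite{FJ3,JLZ}. Our proof of (i) is independent of those works. It includes the range $2\pi/\chi\le M<4\pi/\chi$, in which the mass alone does not control the integral of $\exp(\chi(I-\Delta)^{-1}u)$, because the cells may gather at the boundary.

We now describe the method, taking $\chi=1$. The Neumann potential $V$ of $u$ satisfies $V_t=h(t)-\gamma(v)u$, where $h\ge0$ does not depend on $x$. With $F'=1/\gamma$, we consider
\[
\frac12\io|\nabla V|^2dx-(1+\delta)M\ln\io F(V)\,dx.
\]
For $\gamma(v)=e^{-v}$ and $\delta=0$, this is the classical mean field functional. Taking $\delta>0$ gives the terms containing $h$ a favorable sign. The remaining terms are negative if the Cauchy--Schwarz inequality $\int F'(V)\int u^2/F'(V)\ge M^2$ holds with a margin. We show that there is such a margin at high energy unless $M\in4\pi\N$. For this we adapt the quantization theory of \cite{BM,LS,WW} to non-exponential nonlinearities and to errors that are small only in $L^1$. The difference $v-V$ is not small, and we compensate for it by a running average over the past of the solution. The result is a functional that decreases whenever the energy is large. For Theorem \ref{T2} we eliminate $h$ by comparing the potential at two radii. This combines the cumulative mass function of \cite{JaL} with a two-point maximum principle of the kind surveyed in \cite{And}.

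\section{Global existence and basic inequalities}

From now on, $\gamma$ satisfies \eqref{H} and $\liminf_{s\to\infty}\beta(s)>0$, as is the case in both theorems. Unless stated otherwise, positive constants $c,C$ depend only on $\Omega,\gamma,M$, and further dependence is shown by a subscript. We write $\bar u=M/|\Omega|$, $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $B_r(x)=\{y\in\Omega:|y-x|<r\}$. Note that $|B_r(x)|\ge cr^2$ for $x\in\bar\Omega$ and $r\le\operatorname{diam}\Omega$. The symbol $\weak$ denotes weak-$*$ convergence of measures on $\bar\Omega$. The first lemma is known \cite{FJ2}.

\begin{lemma}\label{Lglobal}
Problem \eqref{P}--\eqref{data} has a unique classical solution
$(u,v)\in[C(\bar\Omega\times[0,\infty))\cap C^{2,1}(\bar\Omega\times(0,\infty))]^2$. It is positive for $t>0$, and $\io u(\cdot,t)=M$.
\end{lemma}

Let $G$ be the Neumann Green function of $-\Delta$ with zero mean. Reflection across the boundary gives the standard estimates (see e.g.\ \cite{SS})
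\begin{equation}\label{green}
G(x,\xi)=\frac1{2\pi}\ln\frac1{|x-\xi|}+\frac1{2\pi}\ln\frac1{|x-\xi|+d(x)}+O(1),\qquad|\nabla_xG|\le\frac C{|x-\xi|}.
\end{equation}
The Neumann heat kernel $p_\tau$ satisfies the Gaussian bounds
\begin{equation}\label{heat}
p_\tau(x,y)\le C(1+\tau^{-1})e^{-c|x-y|^2/\tau},\qquad|\nabla_xp_\tau(x,y)|\le C(1+\tau^{-3/2})e^{-c|x-y|^2/\tau}.
\end{equation}
For a nonnegative measure $\mu$ of mass $M$, put $V[\mu]=\int G(\cdot,\xi)\,d\mu(\xi)$. Then $V[\mu]\ge-C$ and $\|V[\mu]\|_{L^4}\le C$, and $\mu_j\weak\mu$ implies $V[\mu_j]\to V[\mu]$ in $L^4$. Let $\K=(I-\Delta)^{-1}$ with Neumann conditions, and set
\[
V=V[u],\qquad U=\K u,\qquad\Psi=U-V=\K(\bar u-V),\qquad E=\frac12\io|\nabla V|^2=\frac12\io uV.
\]
By elliptic regularity, $\|\Psi\|_{C^1(\bar\Omega)}\le C_\Psi$ for a constant $C_\Psi=C_\Psi(\Omega,M)$. Also, $\Psi$ depends continuously on $u$, from the weak-$*$ topology to $C(\bar\Omega)$. For a solution of \eqref{P} we further define
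\[
w=\gamma(v)u,\qquad h(t)=\frac1{|\Omega|}\io w,\qquad H(t)=\int_0^th,\qquad D_0=\|v_0-\K u_0\|_{L^\infty}.
\]
Finally, let $S[g]$ be the Neumann solution of $(\partial_t-\Delta+1)S[g]=g$ with zero initial value. The use of $U$ and the comparison argument in the next lemma go back to Fujie and Jiang \cite{FJ1,FJ2}. For the decomposition \eqref{decomp}, see also \cite{JL}.

\begin{lemma}\label{Lid}
Every solution satisfies
\begin{equation}\label{Vt}
V_t=h-w,\qquad E'=Mh-\io uw,\qquad0\le h\le C,
\end{equation}
and, with $q=S[w]$,
\begin{equation}\label{decomp}
v=U+q-\K q+e^{t(\Delta-1)}(v_0-\K u_0).
\end{equation}
For each $s\ge0$ one can write $q=q_1+S[g]$, where
\begin{equation}\label{split}
\begin{gathered}
0\le q_1\le\eta(s):=s\gamma(s)+\int_s^\infty\gamma\le Ce^{-cs},\\
0\le g\le\gamma(0)u,\qquad g=0\ \text{ where }v\ge s.
\end{gathered}
\end{equation}
In particular, $0\le q\le C$ and
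\begin{equation}\label{vV}
|v-V|\le C+D_0e^{-t},\qquad V(\cdot,t')\ge V(\cdot,t)-\big(H(t)-H(t')\big)\quad\text{for }t'\le t.
\end{equation}
\end{lemma}

\begin{proof}
Since $-\Delta V_t=\Delta w$ and $V_t$ has zero mean, $V_t=h-w$. Hence $E'=\io uV_t=Mh-\io uw$. Similarly $U_t=\K w-w$. Therefore $(\partial_t-\Delta+1)(v-U)=w-\K w$, which gives \eqref{decomp}.

Put $\gamma_s=\min\{\gamma,\gamma(s)\}$ and $\Gamma(\tau)=\int_0^\tau\gamma_s$. The function $\Gamma$ is concave, and $\tau\gamma_s(\tau)\le\Gamma(\tau)\le\eta(s)$. Thus, in the weak sense,
\[
(\partial_t-\Delta+1)\Gamma(v)\ge\gamma_s(v)(u-v)+\Gamma(v)\ge\gamma_s(v)u.
\]
By comparison, $q_1:=S[\gamma_s(v)u]\le\Gamma(v)\le\eta(s)$. This proves \eqref{split} with $g=(\gamma(v)-\gamma_s(v))u$. The choice $s=0$ gives $q\le\eta(0)$, and \eqref{vV} follows from \eqref{decomp} and \eqref{Vt}.
\end{proof}

\begin{lemma}\label{Lreg}
If $v\le R$ for all large $t$, then
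$\limsup_{t\to\infty}(\|u\|_{L^\infty}+\|v\|_{W^{1,\infty}})\le C_R$.
\end{lemma}

\begin{proof}
The argument is standard (cf.\ \cite{TW,JW}), and all estimates are for large $t$. By \eqref{vV}, $0\le E\le C_R$, so \eqref{Vt} gives $\int_t^{t+1}\|u\|_{L^2}^2\le C_R$. Testing the second equation with $-\Delta v$ then gives $\|\nabla v\|_{L^2}^2+\int_t^{t+1}\|\Delta v\|_{L^2}^2\le C_R$. We test the first equation with $u$ and use the Gagliardo--Nirenberg inequality to get
\begin{align*}
\frac d{dt}\|u\|_{L^2}^2+\gamma(R)\|\nabla u\|_{L^2}^2&\le C_R\|u\|_{L^4}^2\|\nabla v\|_{L^4}^2\\
&\le\gamma(R)\|\nabla u\|_{L^2}^2+C_R(1+\|\Delta v\|_{L^2}^2)\|u\|_{L^2}^2.
\end{align*}
The uniform Gronwall lemma yields $\|u\|_{L^2}\le C_R$, and hence $\|\nabla v\|_{L^4}\le C_R$. The first equation is now uniformly parabolic, with drift bounded in $L^4(\Omega)$. Moser iteration on unit time intervals gives $\|u\|_{L^\infty}\le C_R$, and the bound for $\nabla v$ follows.
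\end{proof}

We shall also need the potential at scale $r$. For $x\in\bar\Omega$ and $r>0$, define
\[
G^r(x,\xi)=\frac1{2\pi}\ln\frac1{|x-\xi|+r}+\frac1{2\pi}\ln\frac1{|x-\xi|+d(x)+r},\qquad V^r(x)=\io G^r(x,\xi)u(\xi)\,d\xi.
\]

\begin{lemma}\label{Lscale}
Let $u\ge0$ have mass $M$, and let $x,x'\in\bar\Omega$. For $y\in B_r(x)$,
\begin{equation}\label{sc1}
-C\le V(y)-V^r(x)\le C+\frac1\pi\int_{B_{2r}(x)}\ln_+\frac r{|y-\xi|}\,u(\xi)\,d\xi.
\end{equation}
If $k\ge1$, $|x-x'|\le kr$ and $r/k\le r'\le kr$, then
\begin{equation}\label{sc2}
|V^r(x)-V^{r'}(x')|\le C_k.
\end{equation}
For $r\le1$,
\begin{equation}\label{sc3}
\frac1{2\pi}\ln\frac1r\int_{B_r(x)}u-C\le V^r(x)\le\frac M\pi\ln\frac1r.
\end{equation}
\end{lemma}

\begin{proof}
The function $d$ is $1$-Lipschitz. So, under the hypotheses of \eqref{sc2}, the arguments of the logarithms in $G^r(x,\xi)$ and $G^{r'}(x',\xi)$ are comparable. This proves \eqref{sc2}. By \eqref{green},
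\[
-C\le G(y,\xi)-G^r(y,\xi)\le C+\frac1\pi\ln_+\frac r{|y-\xi|},
\]
and together with \eqref{sc2} this gives \eqref{sc1}. Inequality \eqref{sc3} is immediate from the definition.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Replacing $(u,v,\gamma)$ by $(\chi u,\chi v,\gamma(\cdot/\chi))$, we may assume $\chi=1$. Put $f(s)=1/\gamma(s)$ for $s\ge0$ and $f(s)=e^s/\gamma(0)$ for $s<0$, and let $F(s)=\int_{-\infty}^sf$. Then $f$ is nondecreasing, and $\ln f$ is Lipschitz with constant $\Lambda=\max\{1,\sup\beta\}$. Since $\beta\to1$,
\begin{equation}\label{f}
\lim_{s\to\infty}\frac{\ln f(s)}s=\lim_{s\to\infty}\frac{f(s)}{F(s)}=1,\qquad f(s-\tau)\le Ce^{-4\tau/5}f(s)\quad(s\in\R,\ \tau\ge0).
\end{equation}

A \emph{state} is a pair $(u,\omega)$, where $u\in C(\bar\Omega)$ is nonnegative with mass $M$ and $\|\omega\|_{C^1(\bar\Omega)}\le C_\Psi$. With a state we associate
\[
z=V+\omega,\qquad A=\io F(z),\qquad N=\io f(z),\qquad\rho=\frac{Mf(z)}N.
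\]
By \eqref{f} and $z\ge-C$, we have, uniformly over all states,
\begin{equation}\label{AN}
A\ge c,\qquad cA\le N\le CA,\qquad N/A\to1\ \text{ as }A\to\infty.
\end{equation}

\subsection{Nearly stationary states}
Fix $\eps_0=\min\{\pi/(2\Lambda),M/2\}$. The following lemma is a scaled form of the Brezis--Merle inequality \cite{BM}.

\begin{lemma}\label{LBM}
For every state, every $x\in\bar\Omega$ and $0<r\le\operatorname{diam}\Omega$,
\begin{equation}\label{BM1}
\int_{B_r(x)}f(z)\ge cr^2f(V^r(x)).
\end{equation}
If $\int_{B_{2r}(x)}u\le\eps_0$, then also
\begin{equation}\label{BM2}
\int_{B_r(x)}f(z)^2\le Cr^2f(V^r(x))^2.
\end{equation}
\end{lemma}

\begin{proof}
The left inequality in \eqref{sc1} gives \eqref{BM1}. Let $P(y)$ be the last term in \eqref{sc1}, so that $f(z)\le Cf(V^r(x))e^{\Lambda P}$ in $B_r(x)$. Since $2\Lambda\eps_0\le\pi$, Jensen's inequality gives
\[
\int_{B_r(x)}e^{2\Lambda P}\le\sup_\xi\int_{B_r(x)}\max\Big\{1,\frac r{|y-\xi|}\Big\}dy\le Cr^2.\qedhere
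\]
\end{proof}

For a sequence of states $(u_j,\omega_j)$, define
\[
r_j(x)=\sup\Big\{r>0:\int_{B_r(x)}u_j\le\eps_0\Big\},\qquad x\in\bar\Omega.
\]
This function is positive and $1$-Lipschitz, and $B_{r_j(x)}(x)$ carries mass exactly $\eps_0$. A sequence $x_j\in\bar\Omega$ is called a \emph{bubble} if $\ell_j:=r_j(x_j)\to0$ and, for each $R$,
\[
r_j\ge\ell_j/2\quad\text{in }B_{R\ell_j}(x_j)\quad\text{for all large }j.
\]
If $\min r_j\to0$, the minimum points of $r_j$ form a bubble. Passing to a subsequence, we always assume that $d(x_j)/\ell_j$ either tends to infinity or converges. We put $\theta=1$ in the first case and $\theta=2$ in the second. We also assume the existence of the limit
\[
m=\lim_{R\to\infty}\lim_{j\to\infty}\int_{B_{R\ell_j}(x_j)}u_j\qquad(R\in\N).
\]

\begin{lemma}\label{Lbubble}
Let $(x_j)$ be a bubble for a sequence of states such that
\begin{equation}\label{near}
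\text{either}\quad\sup_j\io\frac{u_j^2}{\rho_j}<\infty\qquad\text{or}\quad\|u_j-\rho_j\|_{L^1}\to0.
\end{equation}
Then $\theta m>4\pi$. In the second case, $\theta m=8\pi$.
\end{lemma}

\begin{proof}
Put $s_j=V_j^{\ell_j}(x_j)$. By \eqref{sc3}, $s_j\to\infty$. Use the variable $\xi=(y-x_j)/\ell_j$. Along a subsequence, the rescaled domains $\Omega_j$ converge to a set $\Pi$, which is the plane if $\theta=1$ and a half-plane if $\theta=2$. Let
\[
\zeta_j(\xi)=V_j(y)-s_j,\qquad g_j(\xi)=\frac{f(z_j(y))}{f(s_j+\omega_j(x_j))}.
\]
By \eqref{sc1}, \eqref{sc2} and the gradient bound in \eqref{green}, $\zeta_j$ is bounded in $W^{1,3/2}(\Omega_j\cap\{|\xi|<R\})$ for each $R$. We may therefore assume that $\zeta_j\to\zeta$ a.e.\ in $\Pi$, and that $1_{\Omega_j}\nabla\zeta_j\to1_\Pi\nabla\zeta$ weakly in $L^{3/2}_{loc}(\R^2)$. Since $s_j\to\infty$, $\beta\to1$ and $|\nabla\omega_j|\le C$, we have $g_j\to e^\zeta$ a.e.

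Cover $B_{R\ell_j}(x_j)$ by a bounded number of balls of radius $\ell_j/4$ with centers in it. Then \eqref{BM2} and \eqref{sc2} show that $1_{\Omega_j}g_j$ is bounded in $L^2_{loc}(\R^2)$. Hence it converges to $1_\Pi e^\zeta$ in $L^1_{loc}(\R^2)$.

We have $\ell_j^2\rho_j(y)=b_jg_j(\xi)$ for some constants $b_j>0$. These are bounded, because $\io\rho_j=M$. They are also bounded away from zero. Otherwise $\int_{B_{\ell_j}(x_j)}\rho_j\to0$ along a subsequence, and either condition in \eqref{near} would contradict $\int_{B_{\ell_j}(x_j)}u_j=\eps_0$. So we may assume $b_j\to b>0$, and then $b\int_\Pi e^\zeta\le M$.

Fix $R\ge1$. When the scale in $G^r(x_j,\cdot)$ is increased from $\ell_j$ to $R\ell_j$, each of the two logarithms decreases by at most $\ln R$. Outside $B_{R\ell_j}(x_j)$ it decreases by at most $\ln2$. If $\theta=1$, the change in the second logarithm tends to zero uniformly as $j\to\infty$. Therefore
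\[
\limsup_{j\to\infty}\big(s_j-V_j^{R\ell_j}(x_j)\big)\le\frac{\theta m}{2\pi}\ln R+C,
\]
with $C$ independent of $R$. By \eqref{sc1}, $\zeta(\xi)\ge-\frac{\theta m}{2\pi}\ln|\xi|-C$ for a.e.\ $\xi\in\Pi$ with $|\xi|\ge1$. Since $e^\zeta$ is integrable, $\theta m>4\pi$.

Now suppose that $\|u_j-\rho_j\|_{L^1}\to0$. Then $m=b\int_\Pi e^\zeta$. Passing to the limit in the weak form of $-\Delta V_j=u_j-\bar u$, $\partial_\nu V_j=0$, we obtain
\[
\int_\Pi\nabla\zeta\cdot\nabla\varphi=b\int_\Pi e^\zeta\varphi\qquad\text{for all }\varphi\in C_c^\infty(\R^2).
\]
After even reflection if $\theta=2$, the function $\zeta$ solves $-\Delta\zeta=be^\zeta$ in $\R^2$. It is smooth because $e^\zeta\in L^2_{loc}$, and $b\int_{\R^2}e^\zeta=\theta m<\infty$. By the theorem of Chen and Li \cite{CL}, every such solution has $b\int_{\R^2}e^\zeta=8\pi$.
\end{proof}

\begin{lemma}\label{Latom}
Let a sequence of states satisfy $E_j\to\infty$ and $\sup_j\io u_j^2/\rho_j<\infty$. Then $N_j\to\infty$, and every weak-$*$ limit of $u_j$ has finite support.
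\end{lemma}

\begin{proof}
Suppose that $\min r_j$ stays away from zero along a subsequence. Then $\rho_j$ is bounded in $L^2$ by \eqref{BM2} and \eqref{sc3}. H\"older's inequality gives
\begin{equation}\label{hold}
\|u_j\|_{L^{4/3}}^2\le\|\rho_j\|_{L^2}\io\frac{u_j^2}{\rho_j},
\end{equation}
so $V_j$ and $E_j$ are bounded. This contradiction shows that $\min r_j\to0$.

Thus every subsequence has a further subsequence with a bubble $(x_j)$. By Lemma \ref{Lbubble}, there are $R$ and $\sigma>0$ such that $\theta\int_{B_{R\ell_j}(x_j)}u_j\ge2\pi(2+\sigma)$ for large $j$. In this ball $G^{\ell_j}(x_j,\cdot)\ge\frac\theta{2\pi}\ln\frac1{\ell_j}-O(1)$, and elsewhere $G^{\ell_j}\ge-C$. Hence $V_j^{\ell_j}(x_j)\ge(2+\sigma)\ln\frac1{\ell_j}-O(1)$. Now \eqref{BM1} and \eqref{f} give $N_j\to\infty$.

Finally, let $u_j\weak\mu$ and $\mu(\{x\})<\eps_0$. For small $r$, \eqref{BM2} bounds $\int_{B_r(x)}f(z_j)$ for large $j$. Therefore $\int_{B_r(x)}\rho_j\to0$, and $\int_{B_r(x)}u_j\to0$ by the Cauchy--Schwarz inequality. So $\mu$ is supported on its atoms of mass at least $\eps_0$.
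\end{proof}

\begin{lemma}\label{Lgap}
If $M\notin4\pi\N$, there are $g_0,N_0>0$ such that every state with $N\ge N_0$ satisfies $\|u-\rho\|_{L^1}\ge g_0$.
\end{lemma}

\begin{proof}
Otherwise there are states with $N_j\to\infty$ and $\|u_j-\rho_j\|_{L^1}\to0$. We show that $M\in4\pi\N$. In this proof we pass to subsequences freely, and constants may depend on the sequence.

\emph{Step 1. Selection of bubbles.} By \eqref{BM2}, $\min r_j\to0$, so there is a first bubble. Suppose that bubbles $x_j^1,\dots,x_j^k$ with scales $\ell_j^i$ have been chosen so that
\begin{equation}\label{sep}
\frac{|x_j^i-x_j^{i'}|}{\ell_j^i+\ell_j^{i'}}\to\infty\qquad(i\ne i').
\end{equation}
Put $\sigma_j(x)=\min_i|x-x_j^i|$. If $\max(\sigma_j/r_j)$ is bounded, we stop. Otherwise we may assume that it tends to infinity. Let $x_j^{k+1}$ be a maximum point and $\ell_j^{k+1}=r_j(x_j^{k+1})$. Then $\ell_j^{k+1}\to0$. For $y\in B_{R\ell_j^{k+1}}(x_j^{k+1})$ and large $j$,
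\[
r_j(y)\ge\ell_j^{k+1}\frac{\sigma_j(y)}{\sigma_j(x_j^{k+1})}\ge\frac12\ell_j^{k+1},
\]
so $x_j^{k+1}$ is a bubble. By construction, $|x_j^{k+1}-x_j^i|/\ell_j^{k+1}\to\infty$ for $i\le k$. If $|x_j^{k+1}-x_j^i|/\ell_j^i$ were bounded along a subsequence, we would have $\ell_j^{k+1}\ge\ell_j^i/2$, a contradiction. Thus \eqref{sep} persists.

The balls $B_{\ell_j^i}(x_j^i)$ are disjoint and carry mass $\eps_0$ each, so the selection stops. We obtain finitely many bubbles and $c_0\in(0,1)$ such that $r_j\ge2c_0\sigma_j$ in $\bar\Omega$. By Lemma \ref{Lbubble}, their masses $m^i=8\pi/\theta^i$ are multiples of $4\pi$.

\emph{Step 2. No mass lies between the bubbles.} Choose $R_1$ such that $\theta^i\int_{B_{R_1\ell_j^i}(x_j^i)}u_j\ge15\pi/2$ for all $i$ and all large $j$. Let $x$ satisfy $\sigma:=\sigma_j(x)=|x-x_j^i|\ge\ell:=\ell_j^i$. We have $G^\ell\ge G^\sigma$ everywhere, and
\[
G^\ell(x_j^i,\xi)-G^\sigma(x_j^i,\xi)\ge\frac{\theta^i}{2\pi}\ln\frac\sigma\ell-C\qquad\text{for }\xi\in B_{R_1\ell}(x_j^i).
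\]
Together with \eqref{sc2}, this gives
\[
V_j^{c_0\sigma}(x)\le V_j^\sigma(x_j^i)+C\le V_j^\ell(x_j^i)-\frac{15}4\ln\frac\sigma\ell+C.
\]
Since $B_{2c_0\sigma}(x)$ carries mass at most $\eps_0$, it follows from \eqref{BM2}, \eqref{f} and \eqref{BM1} that
\[
\int_{B_{c_0\sigma}(x)}\rho_j\le\frac{C\sigma^2}{N_j}\Big(\frac\ell\sigma\Big)^3f(V_j^\ell(x_j^i))\le C\,\frac\ell\sigma.
\]
For $R\ge1$ and $n\ge0$, consider the set of $x$ with $\sigma_j(x)=|x-x_j^i|\in[2^nR\ell_j^i,2^{n+1}R\ell_j^i]$. It is covered by a bounded number of such balls. Summing over $n$ and $i$, we find that the integral of $\rho_j$ outside $\bigcup_iB_{R\ell_j^i}(x_j^i)$ is at most $C/R$. Letting $j\to\infty$ and then $R\to\infty$, and using \eqref{sep}, we conclude that $M=\sum_im^i\in4\pi\N$.
\end{proof}

\subsection{A Lyapunov functional at high energy}
For a solution of \eqref{P} and $\eps>0$, define $\omega$ by
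\[
\omega_t=\eps h\,(\Psi-\omega),\qquad\omega(\cdot,0)=\Psi(\cdot,0),
\]
that is,
\begin{equation}\label{omega}
\omega(t)=e^{-\eps H(t)}\Psi(0)+\int_0^t\eps h(t')e^{-\eps(H(t)-H(t'))}\Psi(t')\,dt'.
\end{equation}
This is an average of past values of $\Psi$. Hence $(u(t),\omega(t))$ is a state, and $|\omega_t|\le2C_\Psi\eps h$. From now on, $z,A,N,\rho$ refer to this state. The next lemma shows that $z$ is close to $v$ near the points of concentration, however small $\eps$ is.

\begin{lemma}\label{Lmem}
Fix $\eps,\eps_1\in(0,1)$. Let $(u_j,v_j)$ be solutions of mass $M$, and let $t_j>0$ satisfy $D_{0,j}e^{-t_j}\le\eps_1$. Suppose that $u_j(t_j)\weak\mu$, where $\mu$ has finite support $\Sigma$. Put $\Sigma_r=\bigcup_{x\in\Sigma}B_r(x)$. Then there is $r>0$ such that, for all large $j$,
\[
|v_j(\cdot,t_j)-z_j(\cdot,t_j)|\le2\eps_1\quad\text{in }\Sigma_r.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The recent past has the same limit.} Let $T>0$, and let $t_j'\in[0,t_j]$ satisfy $H_j(t_j)-H_j(t_j')\le T$. We claim that $u_j(t_j')\weak\mu$. By \eqref{vV}, any limit $\mu'$ satisfies $V[\mu']\ge V[\mu]-T$ a.e. By \eqref{sc1}, the mean value of $V[\mu']$ over $B_r(x)$ equals $\int G^r(x,\xi)\,d\mu'(\xi)+O(1)$. Divide by $\ln(1/r)$ and let $r\to0$. By dominated convergence, the limit is $\mu'(\{x\})/(2\pi)$ if $x\in\Omega$, and $\mu'(\{x\})/\pi$ if $x\in\partial\Omega$. The same holds for $\mu$. Thus $\mu'(\{x\})\ge\mu(\{x\})$ for all $x\in\Sigma$. Since both measures have mass $M$, $\mu'=\mu$.

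\emph{Step 2. Comparison of $z$ and $U$.} By Step 1, $\|\Psi_j(t')-\Psi_j(t_j)\|_{L^\infty}\to0$ uniformly over all $t'\le t_j$ with $H_j(t_j)-H_j(t')\le T$. The other times have total weight at most $e^{-\eps T}$ in \eqref{omega}. As $T$ is arbitrary, $z_j-U_j=\omega_j-\Psi_j$ tends to zero uniformly in $\Omega$ at time $t_j$.

\emph{Step 3. Comparison of $v$ and $U$.} Let $s>0$ and $T\ge1$. By \eqref{sc1} and \eqref{sc3}, for small $r$ and large $j$,
\[
V_j(\cdot,t_j)\ge\frac1{4\pi}\min_{x\in\Sigma}\mu(\{x\})\ln\frac1{2r}-C\qquad\text{in }\Sigma_{2r}.
\]
By \eqref{vV} and $h\le C$, we can therefore choose $r=r(s,T)$ such that $v_j\ge s$ in $\Sigma_{2r}\times[(t_j-T)_+,t_j]$ for large $j$. The source $g$ in \eqref{split} vanishes on this set. By Step 1, its $L^1(\Omega)$ norm thus tends to zero uniformly in $[(t_j-T)_+,t_j]$.

By \eqref{heat}, $p_\tau(x,y)\le C_r$ for $x\in\Sigma_r$ and $y\notin\Sigma_{2r}$, and $p_\tau\le C$ for $\tau\ge1$. Duhamel's formula and \eqref{split} now give
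\[
\limsup_{j\to\infty}\Big(\|q_j(t_j)\|_{L^1}+\sup_{\Sigma_r}q_j(t_j)\Big)\le C\big(\eta(s)+e^{-T}\big).
\]
Since $s$ and $T$ are arbitrary, $q_j(t_j)\to0$ in $L^1$. As $q_j$ is bounded, $\K q_j(t_j)\to0$ uniformly. Finally, fix $s$ and $T$ so that the right-hand side is at most $\eps_1/2$. The assertion follows from \eqref{decomp} and Step 2.
\end{proof}

For the rest of this section, $M\notin4\pi\N$ and $g_0$ is the constant of Lemma \ref{Lgap}. Choose $\delta\in(0,1)$ with $\delta M^2<g_0^2$. If $M<4\pi$, require also that $(1+\delta)M<4\pi$. Then choose $\eps,\eps_1\in(0,1)$ such that
\begin{equation}\label{choice}
(1+\delta)(1-2C_\Psi\eps)>1,\qquad e^{4\Lambda\eps_1}(1+\delta)M^2<M^2+g_0^2.
\end{equation}
Our functional is
\[
L=E-(1+\delta)M\ln A.
\]

\begin{lemma}\label{Llyap}
There are $E_0,c_1>0$ such that every solution of mass $M$ satisfies
\begin{equation}\label{lyap}
L'(t)\le-c_1\Big(h(t)+\frac1{A(t)}\Big)
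\end{equation}
at each time $t>0$ at which $D_0e^{-t}\le\eps_1$ and $E(t)\ge E_0$.
\end{lemma}

\begin{proof}
Put $\kappa=f(z)/f(v)$. If $D_0e^{-t}\le\eps_1$, then $c\le\kappa\le C$ by \eqref{vV}. From \eqref{Vt} we obtain
\begin{equation}\label{At}
A'=\io f(z)(h+\omega_t)-\io\kappa u.
\end{equation}
Since $|\omega_t|\le2C_\Psi\eps h$, it follows that
\[
AL'\le QhA-A\io uw+(1+\delta)M\io\kappa u,\qquad Q:=M\Big(1-(1+\delta)(1-2C_\Psi\eps)\frac NA\Big).
\]
We always have $Q\le M$. By \eqref{AN} and \eqref{choice}, $Q\le-c$ when $A$ is large.

If the lemma is false, there are solutions and times $t_j$ with $D_{0,j}e^{-t_j}\le\eps_1$ at which $E_j\to\infty$ and $A_jL_j'>-(h_jA_j+1)/j$. At these times,
\begin{equation}\label{contra}
A_j\io u_jw_j\le\Big(Q_j+\frac1j\Big)h_jA_j+\frac1j+(1+\delta)M\io\kappa_ju_j.
\end{equation}
The first term on the right is bounded above, and it is nonpositive when $A_j$ and $j$ are large. Since $uw=\kappa u^2/f(z)$ and $N\le CA$, we infer that $\io u_j^2/\rho_j$ is bounded. By Lemma \ref{Latom}, $N_j\to\infty$, and along a subsequence $u_j\weak\mu$ with finite support $\Sigma$. In particular $A_j\to\infty$ and $N_j/A_j\to1$.

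Let $r$ be given by Lemma \ref{Lmem}. For large $j$ we have $|\ln\kappa_j|\le2\Lambda\eps_1$ in $\Sigma_r$, and $\int_{\Omega\setminus\Sigma_r}u_j\to0$. Thus \eqref{contra} yields
\begin{equation}\label{up}
\limsup_{j\to\infty}A_j\io u_jw_j\le e^{2\Lambda\eps_1}(1+\delta)M^2.
\end{equation}
On the other hand, put $\tilde u_j=u_j1_{\Sigma_r}$. By the Cauchy--Schwarz inequality,
\[
\|\tilde u_j-\rho_j\|_{L^1}^2\le M\io\frac{(\tilde u_j-\rho_j)^2}{\rho_j}=N_j\int_{\Sigma_r}\frac{u_j^2}{f(z_j)}-M^2+o(1).
\]
By Lemma \ref{Lgap}, the left-hand side is at least $g_0^2-o(1)$. Hence
\[
\liminf_{j\to\infty}A_j\io u_jw_j\ge e^{-2\Lambda\eps_1}(M^2+g_0^2),
\]
which contradicts \eqref{up} and \eqref{choice}.
\end{proof}

We recall the Trudinger--Moser inequality \cite{CY,NSY}. For each $\sigma>0$ and each $\varphi\in H^1(\Omega)$ with zero mean,
\begin{equation}\label{TM}
\ln\io e^{\varphi}\le\Big(\frac1{8\pi}+\sigma\Big)\|\nabla\varphi\|_{L^2}^2+C_\sigma.
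\end{equation}
Together with \eqref{f}, it gives
\begin{equation}\label{AE}
\ln A\le\Big(\frac1{4\pi}+\sigma\Big)E+C_\sigma\qquad\text{for every }\sigma>0.
\end{equation}
We may therefore fix $L_0>0$ such that $|L|\le L_0$ whenever $E\le E_0$. We also note that \eqref{Vt}, \eqref{At} and \eqref{AN} imply
\begin{equation}\label{growth}
E'\le Mh,\qquad(\ln A)'\le Ch.
\end{equation}
For a given solution, let $t_0\ge0$ be the first time with $D_0e^{-t_0}\le\eps_1$.

\subsection{Boundedness}

\begin{lemma}\label{LA}
If $L\ge-L_0$ on $[t_0,\infty)$, then {\rm(A)} holds.
\end{lemma}

\begin{proof}
Suppose that $E>E_0$ on all of $[t_0,\infty)$. Then $h$ and $1/A$ are integrable by \eqref{lyap}. But the integrability of $h$ makes $A$ bounded, by \eqref{growth}, and this is a contradiction. Hence $E(t_1)\le E_0$ for some $t_1\ge t_0$.

Any later maximal interval on which $E>E_0$ starts with $E=E_0$, and hence with $L\le L_0$. By \eqref{lyap}, the integral of $h$ over it is at most $2L_0/c_1$. So \eqref{growth} gives $E\le E_0+2ML_0/c_1$ for all $t\ge t_1$.

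It follows from \eqref{TM} that $N\le C$ and $\|\rho\|_{L^2}\le C$ for $t\ge t_1$. By \eqref{Vt}, each unit interval in $[t_1,\infty)$ contains a time at which $\io uw\le C$. At such a time, \eqref{hold} gives $\|u\|_{L^{4/3}}\le C$, and hence $V\le C$. Since $V_t\le h\le C$, we obtain $V\le C$ for all $t\ge t_1+1$. Now apply \eqref{vV} and Lemma \ref{Lreg}.
\end{proof}

\subsection{Blowup for supercritical mass}

\begin{lemma}\label{LB}
If $L(t_1)<-L_0$ for some $t_1\ge t_0$, then $L(t)\to-\infty$ and {\rm(B)} holds.
\end{lemma}

\begin{proof}
As long as $L<-L_0$, we have $E>E_0$, so $L$ decreases. Hence \eqref{lyap} holds for all $t>t_1$. The function $y=-L$ satisfies $y(t)\ge c_1\int_{t_1}^th$. By \eqref{growth}, $A(t)\le A(t_1)e^{Cy(t)}$, and thus
\[
y'\ge\frac{c_1}{A(t_1)}e^{-Cy}.
\]
Integration gives $y(t)\ge c\ln t$ for all large $t$, with $c$ independent of the solution. Since $E\ge0$, we have $y\le(1+\delta)M\ln A\le C(1+\max V)$. Therefore $\max V\ge c\ln t$ for large $t$, and the bound for $v$ follows from \eqref{vV}. Finally, \eqref{sc1} and \eqref{sc3} with $r=(1+\|u\|_{L^\infty})^{-1/2}$ give $\max V\le C\ln(2+\|u\|_{L^\infty})$. This proves the bound for $u$.
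\end{proof}

\begin{lemma}\label{Ldata}
If $M>4\pi$, there are data of mass $M$ with $D_0=0$ and $L(0)<-L_0$.
\end{lemma}

\begin{proof}
Fix $x_0\in\partial\Omega$. For small $\lambda>0$, take a Lipschitz function $u_0$ of mass $M$ that vanishes outside $B_\lambda(x_0)$ and satisfies $0\le u_0\le C\lambda^{-2}$. Let $v_0=\K u_0$. By \eqref{sc1}, $V[u_0]=\frac M\pi\ln\frac1\lambda+O(1)$ in $B_\lambda(x_0)$. Hence, by \eqref{f},
\[
E(0)=\frac{M^2}{2\pi}\ln\frac1\lambda+O(1),\qquad\ln A(0)\ge\Big(\frac M\pi-2-o(1)\Big)\ln\frac1\lambda>0.
\]
It follows that
\[
L(0)\le E(0)-M\ln A(0)\le M\Big(2-\frac M{2\pi}+o(1)\Big)\ln\frac1\lambda\to-\infty\qquad\text{as }\lambda\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemmas \ref{LA} and \ref{LB} give the dichotomy. If $M<4\pi$, then $(1+\delta)M<4\pi$, and $L$ is bounded below by \eqref{AE}. The case of Lemma \ref{LB} cannot occur, and (i) follows. If $M>4\pi$, the conditions $D_0<\eps_1$ and $L(0)<-L_0$ define a relatively open set of data. It is nonempty by Lemma \ref{Ldata}. For these data, Lemma \ref{LB} applies with $t_1=t_0=0$. This proves (ii).
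\end{proof}

\section{Proof of Theorem \ref{T2}}

Let $\Omega=\{|x|<R_0\}$. We consider radial solutions of mass $M$ with $\|v_0-\K u_0\|_{W^{1,\infty}}\le1$, and regard radial functions as functions of $r=|x|$. Put
\[
m(r,t)=\int_{B_r(0)}u(\cdot,t),\qquad Y=V-\frac{\bar u}4|x|^2.
\]
Then $-\Delta Y=u$, and Lemma \ref{Lid} gives
\begin{equation}\label{Y}
-2\pi r\,\partial_rY=m,\qquad Y_t=h-w,\qquad|v-Y|\le C.
\end{equation}
Since $Y$ is nonincreasing in $r$, bounded below, and has bounded mean, $|Y(R_0,t)|\le C$. Consequently,
\begin{equation}\label{vup}
v(r,t)\le\frac M{2\pi}\ln\frac1r+C.
\end{equation}

By \eqref{H2}, we can fix $\chi>0$, $a>2$ and $s_0>0$ such that $\chi M\ge4\pi a$ and $\beta\ge\chi$ on $[s_0,\infty)$. Fix $\sigma>0$ so small that
\begin{equation}\label{sigma}
(a-2)\sqrt{\frac{16\pi\sigma}{aM}}\ge3\chi\sigma.
\end{equation}
For $\lambda\in(0,1)$, our comparison mass function and its density are
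\[
\um(r)=\frac{Mr^a}{r^a+\lambda^a},\qquad\uu(r)=\frac{\um'(r)}{2\pi r}=\frac{aM\lambda^ar^{a-2}}{2\pi(r^a+\lambda^a)^2}.
\]
For $0\le r\le R\le R_0$, define
\begin{gather*}
D_\lambda(r,R)=\frac1{2\pi}\int_r^R\um\,\frac{ds}s=\frac M{2\pi a}\ln\frac{R^a+\lambda^a}{r^a+\lambda^a},\\
Z_\lambda(r,R,t)=\sigma+Y(r,t)-Y(R,t)-D_\lambda(r,R)=\sigma+\frac1{2\pi}\int_r^R(m-\um)\,\frac{ds}s.
\end{gather*}
We shall show that $Z_{\lambda(t)}$ stays positive for a suitable function $\lambda(t)\to0$.

\begin{lemma}\label{Losc}
Suppose that $Z_\lambda(\cdot,\cdot,t)\ge0$ for some $t$ and $\lambda$. Then
\begin{equation}\label{vlow}
v(r,t')\ge\frac M{2\pi}\ln\frac1{r+\lambda}-C\qquad\text{for }(t-1)_+\le t'\le t.
\end{equation}
Moreover, for each $k\ge1$ and all $\lambda$ sufficiently small in terms of $\Omega,\gamma,M,k$, the oscillation of $(v-Y)(\cdot,t)$ on $\{|x|\le k\lambda\}$ is at most $C_k\lambda^c$.
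\end{lemma}

\begin{proof}
The inequality $Z_\lambda(r,R_0,t)\ge0$ gives $Y(r,t)\ge\frac M{2\pi}\ln\frac1{r+\lambda}-C$. Now \eqref{vlow} follows from \eqref{Y} and $h\le C$. By \eqref{decomp},
\[
v-Y=q+\Big(\Psi+\frac{\bar u}4|x|^2-\K q+e^{t(\Delta-1)}(v_0-\K u_0)\Big),
\]
and the term in parentheses has gradient bounded by $C$. By \eqref{vlow}, we have $v\ge s:=\frac M{4\pi}\ln\frac1\lambda-C$ in $B_{\sqrt\lambda}(0)\times[(t-1)_+,t]$. Apply \eqref{split} at this level. Then $0\le q_1\le C\lambda^c$, and the source $g$ vanishes in the cylinder. By \eqref{heat}, for $|x|\le\sqrt\lambda/2$,
\[
|\nabla S[g](x,t)|\le C+C\int_0^1\tau^{-3/2}e^{-c\lambda/\tau}\,d\tau\le C\lambda^{-1/2}.
\]
Thus the oscillation in question is at most $C\lambda^c+Ck\lambda^{1/2}$.
\end{proof}

\begin{lemma}\label{Ltouch}
There are $\lambda_0,c_2,C_2>0$ with the following property. If $\lambda\le\lambda_0$, $t>0$, $Z_\lambda(\cdot,\cdot,t)\ge0$ and $Z_\lambda(r,R,t)=0$, then
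\[
w(R,t)-w(r,t)\ge\Phi(\lambda):=c_2\lambda^a\,\gamma\Big(\frac M{2\pi}\ln\frac1\lambda+C_2\Big).
\]
\end{lemma}

\begin{proof}
We suppress $t$ and write $D=D_\lambda(r,R)$. Since $\sigma>0$, we have $r<R$. Since $m(R_0)=M>\um(R_0)$, we have $R<R_0$. Also $r>0$, because $u(0)>0$ and $a>2$ imply $m>\um$ for small positive radii. The first and second order conditions at the minimum $(r,R)$ therefore give
\[
m(r)=\um(r),\qquad u(r)\le\uu(r),\qquad u(R)\ge\uu(R).
\]
Consequently,
\begin{equation}\label{wX}
w(R)-w(r)\ge\gamma(v(R))\,\uu(R)\,(1-e^{-X}),\qquad X:=\ln\frac{\uu(R)}{\uu(r)}+\int_{v(R)}^{v(r)}\beta.
\end{equation}
The formula for $\uu$ and the inequality $4\pi a\le\chi M$ yield
\begin{equation}\label{X}
X\ge(a-2)\ln\frac Rr-\chi D+\int_{v(R)}^{v(r)}\beta.
\end{equation}

We collect some information on $(r,R)$. First,
\begin{equation}\label{Dsig}
D-\sigma=Y(r)-Y(R)\ge0.
\end{equation}
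As $D\le\frac M{2\pi a}(R/\lambda)^a$, it follows that $R\ge c\lambda$. Hence, using \eqref{vup},
\begin{equation}\label{atR}
\uu(R)\ge c\lambda^a,\qquad v(R)\le\frac M{2\pi}\ln\frac1\lambda+C_2.
\end{equation}
Next, $m\ge\um(r)$ on $[r,R]$, so $2\pi\sigma\le\int_r^R(\um(s)-\um(r))\,ds/s$. We use the bounds $s\um'(s)\le aM/4$ and $M-\um(r)\le M(\lambda/r)^a$ to obtain
\begin{equation}\label{geom}
2\pi\sigma\le\frac{aM}8\Big(\ln\frac Rr\Big)^2,\qquad2\pi\sigma\le M\Big(\frac\lambda r\Big)^a\ln\frac Rr.
\end{equation}
By \eqref{wX} and \eqref{atR}, it remains to prove that $X\ge\chi\sigma$. We distinguish two cases, with a large constant $k$.

\emph{Case 1: $R>k\lambda$.} The second inequality in \eqref{geom} gives $(R/r)^a\ln(R/r)\ge ck^a$. Thus $R/r$ is as large as we wish if $k$ is large. So is $D$, because both $r/R$ and $\lambda/R$ are small. By \eqref{Dsig} and \eqref{Y}, $v(r)-v(R)\ge D-C>0$. Therefore
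\[
\int_{v(R)}^{v(r)}\beta\ge\chi\big(v(r)-v(R)-s_0\big)\ge\chi D-C.
\]
Now \eqref{X} gives $X\ge(a-2)\ln(R/r)-C\ge\chi\sigma$, once $k=k(\Omega,\gamma,M)$ is large enough. We fix such a $k$.

\emph{Case 2: $R\le k\lambda$.} For small $\lambda$, \eqref{vlow} gives $v(r),v(R)\ge s_0$. By Lemma \ref{Losc} and \eqref{Dsig},
\[
v(r)-v(R)\ge D-\sigma-C\lambda^c\ge-C\lambda^c.
\]
Let $\beta^*$ be the maximum of $\beta$ on $[0,v(R)]$. By \eqref{atR} and \eqref{H2}, $\beta^*\le\lambda^{-o(1)}$ as $\lambda\to0$. If $v(r)\ge v(R)$, the integral in \eqref{X} is at least $\chi(D-\sigma-C\lambda^c)$. If $v(r)<v(R)$, it is at least $-C\beta^*\lambda^c$, and in this event $D-\sigma\le C\lambda^c$. In both cases,
\[
\int_{v(R)}^{v(r)}\beta\ge\chi(D-\sigma)-C(\chi+\beta^*)\lambda^c\ge\chi D-2\chi\sigma,
\]
provided that $\lambda\le\lambda_0$ and $\lambda_0$ is small. The first inequality in \eqref{geom} and \eqref{sigma} give $(a-2)\ln(R/r)\ge3\chi\sigma$. By \eqref{X}, $X\ge\chi\sigma$.
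\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Define $\lambda(t)$ by
\[
\lambda'=-\frac\pi M\,\lambda\,\Phi(\lambda),\qquad\lambda(0)=\lambda_0.
\]
Since $\Phi$ is positive, continuous and bounded on $(0,\lambda_0]$, the function $\lambda(t)$ is positive and decreases to zero. Choose $r_0\in(0,R_0)$ with $\frac M{2\pi a}(r_0/\lambda_0)^a<\sigma$. If $u_0$ vanishes for $|x|\ge r_0$, then $m(s,0)=M>\um(s)$ for $s\ge r_0$. Hence
\[
Z_{\lambda_0}(r,R,0)\ge\sigma-D_{\lambda_0}(0,r_0)>0.
\]

Suppose that $Z(r,R,t):=Z_{\lambda(t)}(r,R,t)$ first vanishes at a time $t>0$ and a pair $(r,R)$. Then $Z_t\le0$ there. On the other hand,
\[
|\partial_\lambda D_\lambda(r,R)|=\frac{\um(R)-\um(r)}{2\pi\lambda}\le\frac M{2\pi\lambda},
\]
and $h$ cancels when \eqref{Y} is used at the two radii. By Lemma \ref{Ltouch},
\[
Z_t\ge w(R,t)-w(r,t)-\frac{M|\lambda'|}{2\pi\lambda}\ge\frac12\Phi(\lambda)>0.
\]
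This contradiction shows that $Z>0$ for all time.

Now \eqref{vlow} gives $v(0,t)\to\infty$. For fixed $R\in(0,R_0)$ and large $t$, the inequality $Z(\lambda(t),R,t)>0$ and the monotonicity of $m$ give
\[
m(R,t)\ln\frac R\lambda\ge\int_\lambda^Rm\,\frac{ds}s\ge\frac Ma\ln\frac{R^a+\lambda^a}{2\lambda^a}-2\pi\sigma\ge M\ln\frac R\lambda-C.
\]
Hence $m(R,t)\to M$ for every $R>0$, that is, $u(\cdot,t)\weak M\delta_0$.
\end{proof}

\end{document}
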